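\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\HFL}{\widehat{HFL}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{On Khovanov homology and the links of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weighted plane graph $G$ determines an alternating link $L(G)$, with one unknotted component for each vertex and one twist region for each edge. Suppose $G$ is 3-connected or triangle-free. We prove that among all links with the linking numbers and the Alexander polynomial of $L(G)$, the rank of Khovanov homology over $\bZ/2$ is minimized exactly by the links of the plane embeddings of $G$. Hence this rank and two classical invariants detect exponentially many hyperbolic links, of unbounded volume. The main step shows that these links are characterized by their linking numbers and Thurston norm.
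\end{abstract}

\maketitle

\section{Introduction}

A basic question about Khovanov homology \cite{Kho} is how much it knows about the link. It detects the unknot \cite{KM}, the unlinks \cite{HN,BaS}, the trefoils \cite{BS1}, the Hopf link \cite{BSX}, $T(2,6)$ \cite{Mar}, the figure-eight knot \cite{BDLLS} and $T(2,5)$ \cite{BHS}. Together with the degree of the Alexander polynomial, it detects the pretzel knots $P(-3,3,2n+1)$ \cite{BS2}. Further results of this kind appear in \cite{LXZ,BM}.

Xie and Zhang showed that the rank alone can force the link type. An $n$-component link has rank $2^n$ over $\bZ/2$ exactly when it is a forest of unknots \cite{XZ1}. They also classified the links of rank at most $8$ and the three-component links of rank at most $12$, which adds the links L4a1 and L6n1 \cite{XZ2}. All of these links are simple: none of them is hyperbolic. In this paper we pass from forests to planar graphs, where the rank is arbitrarily large and the links are typically hyperbolic.

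A \emph{weighted graph} is a simple graph $G$ on the vertices $1,\dots,n$ with a positive integer $\ell_{ij}$ on each edge $ij$. We set $\ell_{ij}=0$ if $ij$ is not an edge, and
$$
d_i=\sum_j\ell_{ij},\qquad \tau(G)=\sum_{T}\prod_{ij\in T}\ell_{ij},
$$
where $T$ runs over the spanning trees. An oriented link $L=K_1\cup\dots\cup K_n$ has \emph{linking graph} $G$ if $\lk(K_i,K_j)=\ell_{ij}$ for all $i\ne j$. We always assume $n\ge2$.

\begin{Definition}\label{def_LG}
Let $G$ be a connected weighted graph embedded in $S^2\subset S^3$. Remove a small open disk around each vertex, cut the remaining surface along the edges, and reglue it with $\ell_{ij}$ full twists along the edge $ij$. The handedness of the twists is chosen to make the linking numbers of the boundary positive. Denote the resulting oriented surface by $F(G)$, and let $L(G)=\partial F(G)$.
\end{Definition}

The link $L(G)$ has linking graph $G$. Its obvious diagram is alternating, and the Tait graph of that diagram is obtained from $G$ by replacing each edge $ij$ with $2\ell_{ij}$ parallel edges. Hence $\det L(G)=2^{n-1}\tau(G)$. Trees with unit weights give the connected sums of Hopf links in \cite{XZ1}, and a single edge of weight $2$ gives L4a1 up to mirror image.

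Let $\Delta_L$ be the multi-variable Alexander polynomial, and let $\doteq$ denote equality up to a unit. Isotopy is understood for unoriented links. Our main result is the following.

\begin{Theorem}\label{thm_main}
Let $G$ be a connected weighted plane graph that is 3-connected or has no triangles. Suppose $L$ has linking graph $G$ and $\Delta_L\doteq\Delta_{L(G)}$. Then
$$
\rank_{\bZ/2}\Kh(L;\bZ/2)\ge 2^n\tau(G),
$$
and equality holds if and only if $L$ is isotopic to $L(G')$ for a plane embedding $G'$ of $G$. If $G$ is 3-connected, equality holds if and only if $L$ is isotopic to $L(G)$.
\end{Theorem}

\begin{remark}
If $G$ is 3-connected, then $L(G)$ is hyperbolic \cite{Men}, and its volume is at least a constant times $n$ \cite{Ada}. Non-isomorphic weighted graphs give different links. The number of 3-connected planar graphs grows exponentially with the number of edges \cite{Tut}, so the number of hyperbolic links detected by Theorem \ref{thm_main} grows exponentially with the crossing number.
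\end{remark}

Our second result recognizes alternating links in another large class. This class contains every two-component alternating link drawn as two simple closed curves that meet.

\begin{Theorem}\label{thm_alt}
Suppose $L_0$ has a connected alternating diagram with $c$ crossings, and is the union of two sublinks such that every crossing involves one strand of each. Suppose $L$ has the same linking numbers as $L_0$, that $\Delta_L\doteq\Delta_{L_0}$, and that
$$
\rank_{\bZ/2}\Kh(L;\bZ/2)\le\rank_{\bZ/2}\Kh(L_0;\bZ/2).
$$
Then $L$ has an alternating diagram with $c$ crossings. In particular, there are only finitely many such links $L$.
\end{Theorem}

Theorem \ref{thm_main} rests on a purely topological characterization of $L(G)$, in which planarity is part of the conclusion.

\begin{Theorem}\label{thm_top}
Suppose $L$ has a connected linking graph $G$ that is 3-connected or has no triangles. Assume that
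\begin{enumerate}
\item $L$ bounds a connected Seifert surface of genus zero;
\item each $K_i$ bounds a disk that meets $L-K_i$ transversely in exactly $d_i$ points.
\end{enumerate}
Then $G$ is planar, and $L$ is isotopic to $L(G')$ for a plane embedding $G'$ of $G$.
\end{Theorem}

The passage from Khovanov homology to link Floer homology and the Alexander polynomial follows \cite{XZ2}, and the Thurston norm is used for link detection in a similar way in \cite{BM}. Theorem \ref{thm_alt} and the triangle-free case of Theorem \ref{thm_top} are reduced to the characterization of alternating links by Greene \cite{Gre} and Howie \cite{How}. We do not know how to make that reduction when $G$ has triangles. In the 3-connected case we instead reconstruct the link from disks in the complement of the Seifert surface, in the spirit of Gabai's disk decompositions \cite{Gab}. The new ingredient is a maximum principle for the Laplacian of $G$, which controls how two such disks can intersect.

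\begin{Corollary}\label{cor}
Let $G$ be a 3-connected weighted plane graph, and suppose $L$ has linking graph $G$. Then $L$ is isotopic to $L(G)$ under either of the following assumptions:
\begin{itemize}
\item $L$ is quasi-alternating and $\Delta_L\doteq\Delta_{L(G)}$;
\item $\HFL(L;\bZ/2)\cong\HFL(L(G);\bZ/2)$ as Alexander graded vector spaces.
\end{itemize}
\end{Corollary}

\begin{remark}
We do not prove that Khovanov homology alone detects $L(G)$: the linking numbers and the Alexander polynomial are needed in our argument. We also leave open the case of graphs that have triangles and are not 3-connected.
\end{remark}

\section{Preliminaries}

Let $X$ be the exterior of $L$. Let $T_i\subset\partial X$ be the torus around $K_i$, with meridian $\mu_i$ and Seifert longitude $\lambda_i$. We identify $H_2(X,\partial X)$ with $\bZ^n$ by taking intersection numbers with the meridians. The standard basis is $e_1,\dots,e_n$. We write $\one_S=\sum_{i\in S}e_i$ and $\one=(1,\dots,1)$. The Thurston norm \cite{Thu} is denoted by $x_L$.

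Let $P_L$ be the symmetrized form of $\prod_i(t_i^{1/2}-t_i^{-1/2})\,\Delta_L$, and let $\|P_L\|$ be the sum of the absolute values of its coefficients. Link Floer homology is taken over $\bZ/2$. Its graded Euler characteristic is $\pm P_L$ \cite{OS1}.

\begin{Theorem}[{\cite[Corollary 1.4]{Nah}}]\label{thm_Nahm}
For every $n$-component link $L$,
$$
\rank_{\bZ/2}\HFL(L)\le 2^{n-1}\rank_{\bZ/2}\Khr(L;\bZ/2).
$$
\end{Theorem}

The analogous inequality over $\mathbb{Q}$ is due to Dowlin \cite{Dow}.

\begin{Theorem}[{\cite[Theorem 1.1]{OS2}}]\label{thm_OS}
Suppose $L$ has no split unknotted component. Then for every $h\in\bZ^n$,
$$
x_L(h)+\sum_i|h_i|=2\max\big\{|\langle h,s\rangle| : \HFL(L,s)\neq0\big\}.
$$
\end{Theorem}

We also use that $\rank_{\bZ/2}\Kh=2\rank_{\bZ/2}\Khr$ \cite[Corollary 3.2.C]{Shu}. For quasi-alternating links, and in particular for non-split alternating links, we have $\rank_{\bZ/2}\Khr(L;\bZ/2)=\det L$ \cite{MO}. Thus
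\begin{equation}\label{eq_rank}
\rank_{\bZ/2}\Kh(L(G);\bZ/2)=2^n\tau(G).
\end{equation}

\begin{Proposition}\label{prop_norm}
Suppose $L_0$ is a non-split alternating link and $\Delta_L\doteq\Delta_{L_0}$. Then
$$
\rank_{\bZ/2}\Kh(L;\bZ/2)\ge\rank_{\bZ/2}\Kh(L_0;\bZ/2).
$$
If equality holds, then $x_L=x_{L_0}$.
\end{Proposition}

\begin{proof}
Since $\det L=2|\Delta_L(-1,\dots,-1)|$, we have $\det L=\det L_0\neq0$. In particular $L$ is non-split. By Theorem \ref{thm_Nahm},
$$
2^{n-2}\rank_{\bZ/2}\Kh(L;\bZ/2)\ge\rank_{\bZ/2}\HFL(L)\ge\|P_L\|\ge2^{n-1}\det L.
$$
The same inequalities hold for $L_0$, and in that case they are all equalities. This proves the first statement. If the two ranks agree, then all the inequalities are equalities for $L$ as well. Hence $\HFL(L)$ and $\HFL(L_0)$ are both supported exactly on the exponents of $P_L=\pm P_{L_0}$, and Theorem \ref{thm_OS} gives $x_L=x_{L_0}$.
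\end{proof}

\begin{Lemma}\label{lem_surfaces}
Suppose $\det L\ne0$.
\begin{enumerate}
\item Let $o\in\{\pm1\}^n$. After reversing the components with $o_i=-1$, the link $L$ bounds a connected Seifert surface with Euler characteristic $-x_L(o)$.
\item If $L$ has linking graph $G$ and $x_L(e_i)\le d_i-1$, then $K_i$ bounds a disk that meets $L-K_i$ in exactly $d_i$ points.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $L$ is non-split, $X$ is irreducible and $\partial X$ is incompressible. Each class is therefore represented by a norm-minimizing surface with no closed components and no disk components, whose boundary on each torus consists of coherently oriented essential curves.

For the class $o$, the boundary on each torus is a single curve that meets the meridian once. So we obtain a Seifert surface, and it is connected because $\det L\neq0$.

For the class $e_i$, the boundary consists of $\lambda_i$ and $\ell_{ij}$ meridians on each $T_j$. A component that misses $T_i$ has zero intersection number with every meridian, so it is null-homologous. By coherence it would be closed. Hence the surface is connected. If its genus is $g$, then $x_L(e_i)=d_i-1+2g$, so $g=0$.
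\end{proof}

Now let $S$ be a connected spanning surface of $L$, not necessarily orientable. Let $K_i'$ be the push-off of $K_i$ along $S$, and define $e(S)=-\sum_i\lk(K_i,K_i')$. The Gordon--Litherland form is a symmetric bilinear form on $H_1(S)$. If $\sigma(S)$ is its signature, then $\sigma(S)+e(S)/2$ depends only on the unoriented link $L$ \cite{GL}.

\begin{Theorem}[{\cite[Theorem 1.1]{Gre}}]\label{thm_Greene}
Suppose a non-split link bounds two spanning surfaces whose Gordon--Litherland forms are positive definite and negative definite respectively. Then it has an alternating diagram whose checkerboard surfaces are isotopic to these surfaces.
\end{Theorem}

We use it in the following form; compare \cite{How}.

\begin{Corollary}\label{cor_Greene}
Suppose $S,S'$ are connected spanning surfaces of a non-split link $L$, and
$$
|e(S)-e(S')|\ge2\big(b_1(S)+b_1(S')\big).
$$
Then equality holds, and $S,S'$ are isotopic to the checkerboard surfaces of an alternating diagram of $L$ with $b_1(S)+b_1(S')$ crossings.
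\end{Corollary}

\begin{proof}
We have $|e(S)-e(S')|=2|\sigma(S)-\sigma(S')|\le2(b_1(S)+b_1(S'))$. Hence the two forms are definite of opposite signs, and Theorem \ref{thm_Greene} applies. The first Betti numbers of the checkerboard surfaces of a connected diagram add up to the number of crossings.
\end{proof}

Finally, $L(G)$ satisfies the hypotheses of Theorem \ref{thm_top}. The surface $F(G)$ has genus zero. In the standard diagram, $K_i$ has no self-crossings and passes under the other components exactly $d_i$ times. Extending $K_i$ vertically upwards and capping off gives the required disk. In particular,
\begin{equation}\label{eq_model}
x_{L(G)}(\one)\le n-2,\qquad x_{L(G)}(e_i)\le d_i-1.
\end{equation}

\section{Proof of Theorem \ref{thm_top}}

Let $F$ be the intersection of the given Seifert surface with $X$. Its boundary component $f_i\subset T_i$ has class $\lambda_i-d_i\mu_i$. Let $D_i$ be the given disks, and let $P_i=D_i\cap X$. Since $D_i$ has only $d_i$ punctures, they are all positive. So $\partial P_i$ consists of $\lambda_i$ and, on each $T_j$, of $\ell_{ij}$ curves in the class $-\mu_j$. We put all surfaces in general position, with boundaries that meet minimally.

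The two ends of an arc of intersection of two oriented surfaces have opposite signs, viewed as intersection points of the boundaries. For $P_i$ and $F$, the points on $T_i$ all have one sign, and the points on the other tori all have the opposite sign. The same holds for $P_i$ and $P_j$. Therefore:
\begin{enumerate}
\item[(A)] $P_i\cap F$ contains exactly $d_i$ arcs, and $\ell_{ij}$ of them join $T_i$ to $T_j$;
\item[(B)] $P_i\cap P_j$ contains exactly $\ell_{ij}$ arcs, and each of them joins $T_i$ to $T_j$.
\end{enumerate}
Both intersections may also contain circles.

\subsection{The 3-connected case}

Assume $G$ is 3-connected, so that $n\ge4$ and every vertex has at least three neighbors. The Laplacian $\Lambda$ of $G$ is given by
$$
(\Lambda a)_m=\sum_k\ell_{mk}(a_m-a_k).
$$
Its kernel consists of the constant vectors.

Let $N$ be the result of cutting $X$ along $F$. Identify $\Sigma=\partial N$ with $\partial(F\times[-1,1])$ in such a way that the vertical segments in $f_i\times[-1,1]$ come from meridians. Then $\Sigma$ has genus $n-1$. Let $\gamma_i=f_i\times\{0\}$ and $\gamma=\bigcup\gamma_i$.

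By Alexander duality, $H_2(N,\Sigma)\cong\bZ^n/\bZ\one$. Here a surface has class $a$ if its intersection number with every closed curve $z\subset N$ is $\sum_ka_k\lk(z,K_k)$. Since $H_2(N)=0$, this group injects into $H_1(\Sigma)$. So we may also speak of the class of a curve on $\Sigma$ that is null-homologous in $N$.

For an oriented arc or curve $\alpha\subset\Sigma$ transverse to $\gamma$, let $v(\alpha)\in\bZ^n$ record its signed numbers of crossings with $\gamma_1,\dots,\gamma_n$. The curve $\gamma_m$ is homologous in $X$ to $\sum_k\ell_{mk}\mu_k-d_m\mu_m$. Hence, with a suitable sign convention,
\begin{equation}\label{eq_Laplace}
v(\alpha)=\Lambda a\quad\text{for every closed curve $\alpha$ of class $a$.}
\end{equation}
The multicurve $\gamma$ is the oriented boundary of one half of $\Sigma$, so the signs of the crossings alternate along $\alpha$.

\begin{Definition}
An \emph{$i$-curve} is an oriented simple closed curve on $\Sigma$ that bounds a disk in $N$, crosses $\gamma_i$ exactly $d_i$ times, always positively, and crosses each other $\gamma_j$ exactly $\ell_{ij}$ times, always negatively.
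\end{Definition}

By \eqref{eq_Laplace}, an $i$-curve has class $e_i$. It is in minimal position with $\gamma$.

\begin{Lemma}\label{lem_ci}
We can choose $D_i$ so that $P_i\cap F$ contains no circles. Cutting $P_i$ along $F$ then gives a disk whose boundary $c_i$ is an $i$-curve.
\end{Lemma}

\begin{proof}
By (A), the arcs of $P_i\cap F$ join each puncture of $D_i$ to $\partial D_i$, so they cut $P_i$ into a disk. Hence every circle of $P_i\cap F$ bounds a disk in $P_i$. If such a circle encloses the curves $f_k$, $k\in S$, on the planar surface $F$, then its class in $H_1(X)=\bZ^n$ is $\pm\Lambda\one_S$. Thus $\one_S$ is constant, and the circle bounds a disk in $F$. We remove all circles by surgering $P_i$ along innermost disks in $F$. The resulting curve $c_i$ has class $e_i$ and crosses $\gamma$ exactly $2d_i$ times, so it is an $i$-curve by \eqref{eq_Laplace}.
\end{proof}

The next lemma is the key step.

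\begin{Lemma}\label{lem_max}
Let $i\ne j$. Let $\alpha$ be a subarc of an $i$-curve, let $\delta$ be a subarc of a $j$-curve, and suppose $v(\alpha)+v(\delta)=\Lambda a$ with $a\in\bZ^n$. Then, modulo $\one$, one of the following holds:
\begin{enumerate}
\item $a=0$, and $\alpha$ and $\delta$ cross only $\gamma_i$ and $\gamma_j$;
\item $a=e_i$, and $\delta$ crosses neither $\gamma_i$ nor $\gamma_j$;
\item $a=e_j$, and $\delta$ contains all the crossings of the $j$-curve with $\gamma_j$;
\item $a=e_i+e_j$, and $\delta$ contains a crossing with $\gamma_j$ and all the crossings of the $j$-curve with $\gamma_m$ for $m\neq i,j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $v(\alpha)=pe_i-A$ and $v(\delta)=qe_j-B$, where
$$
0\le p\le d_i,\quad 0\le q\le d_j,\quad 0\le A_m\le\ell_{im},\quad 0\le B_m\le\ell_{jm}.
$$
Since the signs alternate, we have $\sum_mA_m\le p+1$ and $\sum_mB_m\le q+1$.

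Suppose $S=\{m:a_m\ge t\}$ is non-empty and has non-empty complement $S^c$. Define
$$
\Phi=\sum_{k\in S,\,m\in S^c}\ell_{km}(a_k-a_m)=\sum_{k\in S}(\Lambda a)_k=-\sum_{m\in S^c}(\Lambda a)_m.
$$
Each edge $km$ from $S$ to $S^c$ contributes at least $\ell_{km}$ to $\Phi$, so $\Phi>0$. Since $(\Lambda a)_k\le0$ for $k\ne i,j$, the set $S$ contains $i$ or $j$. We consider two cases.
\medskip

{\bf Case 1.} $S$ contains both $i$ and $j$. Then
$$
\Phi=\sum_{m\in S^c}(A_m+B_m)\le\sum_{m\in S^c}(\ell_{im}+\ell_{jm}).
$$
Hence no edge joins $S-\{i,j\}$ to $S^c$, and $a$ drops by exactly $1$ along each edge from $\{i,j\}$ to $S^c$. Since $G-\{i,j\}$ is connected, $S=\{i,j\}$.
\medskip

{\bf Case 2.} $S$ contains exactly one of $i$ and $j$. By symmetry, say it contains $i$. Then
$$
\Phi=\sum_{m\in S^c}(A_m+B_m)-q\le\sum_{m\in S^c}\ell_{im}+1.
$$
Hence at most one edge joins $S-\{i\}$ to $S^c$. The graph $G-\{i\}$ is 2-connected and has at least three vertices, so removing one edge does not disconnect it. Therefore $S=\{i\}$ and $\Phi\le d_i+1$.
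\medskip

It follows that $a$ attains its minimum at every $m\ne i,j$. Normalize this minimum to be $0$. If $a_i$ and $a_j$ are both positive, then Case 1 gives $a_i=a_j=1$. If only $a_i$ is positive, then Case 2 gives $a_id_i\le d_i+1$, so $a_i=1$. The same holds for $j$. Thus $a$ is one of the four listed vectors.

The remaining statements follow by comparing coordinates. If $a=0$, then $A_m+B_m=0$ for $m\ne i,j$. If $a=e_i$, then $p-B_i=d_i$ and $q-A_j=-\ell_{ij}$, so $B_i=q=0$. If $a=e_j$, then $q-A_j=d_j$, so $q=d_j$. If $a=e_i+e_j$, then $q-A_j=d_j-\ell_{ij}>0$, and $A_m+B_m=\ell_{im}+\ell_{jm}$ for $m\ne i,j$.
\end{proof}

\begin{Lemma}\label{lem_disjoint}
There are pairwise disjoint disks $Q_1,\dots,Q_n\subset N$ such that $q_i=\partial Q_i$ is an $i$-curve.
\end{Lemma}

\begin{proof}
Suppose $Q_1,\dots,Q_{i-1}$ have been found. Among the disks $Q$ bounded by $i$-curves, choose one whose intersection with $Q_1\cup\dots\cup Q_{i-1}$ has the fewest components. Such disks exist by Lemma \ref{lem_ci}. An innermost disk argument shows that the intersection contains no circles.

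Suppose $Q$ meets $Q_j$. Then $Q\cap Q_j$ cuts off two outermost disks from $Q_j$. They meet $\Sigma$ in arcs $\delta,\delta'\subset q_j$ with disjoint interiors. The endpoints of $\delta$ divide $\partial Q$ into arcs $\alpha$ and $\beta$, which we label so that $\alpha\cup\delta$ is an oriented closed curve. Surgery along the outermost disk produces two disks, bounded by $\alpha\cup\delta$ and $\beta\cup(-\delta)$. After a small push, each has fewer components of intersection with $Q_1\cup\dots\cup Q_{i-1}$ than $Q$ has.

By \eqref{eq_Laplace}, Lemma \ref{lem_max} applies to $\alpha$ and $\delta$. In case (1), the arc $-\delta$ has the same crossings as $\alpha$, so $\beta\cup(-\delta)$ is an $i$-curve. In case (2), the curve $\alpha\cup\delta$ is an $i$-curve. Both contradict the choice of $Q$. Hence $\delta$ is in case (3) or (4), and so is $\delta'$.

Both arcs therefore cross $\gamma_j$, which rules out case (3) for either of them. They cannot both be in case (4), since $j$ has a neighbor $m\neq i$ and they would share the crossings with $\gamma_m$. So $Q$ is disjoint from $Q_1,\dots,Q_{i-1}$.
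\end{proof}

The only relation among the classes of $q_1,\dots,q_n$ is that their sum is zero. Any $n-1$ of these curves thus cut $\Sigma$ into a connected planar surface. All $n$ of them cut $\Sigma$ into two $n$-holed spheres, one with oriented boundary $\sum q_i$ and one with oriented boundary $-\sum q_i$. By Alexander's theorem, cutting $N$ along $Q_1,\dots,Q_{n-1}$ gives a ball, so $N$ is a handlebody.

\begin{Lemma}\label{lem_unique}
Every $i$-curve $c$ is isotopic to $q_i$ on $\Sigma$.
\end{Lemma}

\begin{proof}
Suppose not. Make $c$, $\gamma$ and all the $q_m$ geodesic for a hyperbolic metric, and perturb them to remove triple points. The curves $c$ and $q_m$ keep their numbers of crossings with each component of $\gamma$, because those numbers were already minimal.

If $c$ misses every $q_m$, then it lies in one of the $n$-holed spheres. Its class is $\pm\one_S$, where $S$ is the set of holes on one side of $c$. Since this class is $e_i$, the curve $c$ is parallel to $q_i$, which is a contradiction.

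Otherwise, let $Q$ be a disk bounded by $c$. The arcs of $Q\cap\bigcup Q_m$ cut off two outermost disks from $Q$, which meet $\Sigma$ in arcs $\delta,\delta'\subset c$ with disjoint interiors. The arc $\delta$ lies in one of the $n$-holed spheres and has both ends on the same curve $q_m$. By minimal position, it divides the other $n-1$ holes into two non-empty sets. Let $\alpha\subset q_m$ be the arc for which $\alpha\cup\delta$ is an oriented closed curve. Let $S'$ be the set of holes in the region bounded by $\alpha\cup\delta$, and let $S$ be the other set. The class of $\alpha\cup\delta$ is $-\one_{S'}$, which equals $a=\one_{S\cup\{m\}}$ modulo $\one$.

Suppose $m=i$. Since $G-\{i\}$ is connected, some $k\in S$ has a neighbor in $S'$, so $(\Lambda a)_k>0$. But $\alpha$ and $\delta$ cross $\gamma_k$ only negatively, which contradicts \eqref{eq_Laplace}.

Hence $m\ne i$. Apply Lemma \ref{lem_max} to the subarc $\alpha$ of an $m$-curve and the subarc $\delta$ of an $i$-curve. Only case (4) is possible, so $\delta$ contains all the crossings of $c$ with $\gamma_k$ for $k\neq i,m$. The same holds for $\delta'$ and some $m'\neq i$. But $i$ has a neighbor $k\notin\{m,m'\}$, and both arcs would contain the crossings with $\gamma_k$. This contradiction proves the lemma.
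\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_top} when $G$ is 3-connected]
By Lemma \ref{lem_unique}, each $c_i$ is isotopic to $q_i$. Both curves are in minimal position with $\gamma$, so the isotopy can be chosen through curves transverse to $\gamma$. Look at the upper half of $\Sigma$. We find that the arc systems $P_i\cap F$ can be made pairwise disjoint by isotopies in $F$ that let the endpoints slide along $\partial F$.

Cap off each $f_i$ with a disk. By (A), we obtain a multigraph on the sphere whose underlying simple graph is $G$. Hence $G$ is planar. Two arcs from $f_i$ to $f_j$ separate the sphere. Since $G-\{i,j\}$ is connected, one side contains no other vertex, so the arcs are parallel. We thus obtain one arc $a_{ij}\subset F$ for each edge of $G$, and these arcs form a plane embedding of $G$. The system $P_i\cap F$ is isotopic to the union, over all $j$, of $\ell_{ij}$ parallel copies of $a_{ij}$.

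The curve $c_i$ is determined up to isotopy by this system. It consists of the copies of the arcs in $F\times\{\pm1\}$, of vertical segments at their endpoints on the curves $f_j$ with $j\ne i$, and of $d_i$ parallel segments in $f_i\times[-1,1]$. These last segments are the pieces of $\lambda_i$ cut along $f_i$. Each joins an endpoint at the top to the next endpoint at the bottom. Since $f_i$ has class $\lambda_i-d_i\mu_i$, the direction of this shift is determined by the orientations of $F$ and $S^3$.

Now fix a plane embedding of $G$, and apply the same discussion to $L(G)$ and $F(G)$. By Whitney's theorem \cite{Whi}, a 3-connected planar graph has only one embedding up to homeomorphisms of the sphere. Hence there is a homeomorphism $\phi\colon F\to F(G)$ that matches the curves $f_i$ and the arcs $a_{ij}$. After reversing all orientations on $F(G)$ and $L(G)$ if necessary, $\phi$ preserves orientation.

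The map $\phi\times\mathrm{id}$ sends each $c_i$ to the corresponding curve for $L(G)$, up to isotopy. On both sides, $c_1,\dots,c_{n-1}$ are isotopic to the boundaries of a complete system of disks for the handlebody $N$. So $\phi\times\mathrm{id}$ extends over $N$. The extension respects the gluing of $F\times\{1\}$ to $F\times\{-1\}$. It therefore descends to an orientation-preserving homeomorphism of the link exteriors that takes meridians to meridians. Hence $L$ is isotopic to $L(G)$.
\end{proof}

\subsection{The triangle-free case}

Assume $G$ has no triangles.

\begin{Lemma}\label{lem_circles}
We can choose the disks $D_i$ so that the surfaces $P_i$ intersect only in arcs and have no triple points.
\end{Lemma}

\begin{proof}
If the surfaces meet only in arcs, then by (B) a triple point would give a triangle in $G$. So it suffices to remove the circles.

Suppose $P_1,\dots,P_{r-1}$ meet only in arcs. Choose $D_r$ to minimize first the number of triple points of $P_1\cup\dots\cup P_r$, and then the number of circles of intersection. Suppose $P_r\cap P_j$ contains a circle for some $j<r$. Choose such a circle $C$ that is innermost in $D_j$. It bounds disks $D'\subset D_j$ and $D''\subset D_r$.

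The class of $C$ in $H_1(X)$ is, up to sign, the sum of the meridians at the punctures of $D'$. The same holds for $D''$. Hence the two disks meet each component of $L$ equally often. In particular $D'$ misses $K_r$, so by (B) its interior is disjoint from $D_r$. Replace $D''$ by $D'$, and push the result slightly off $D_j$. We obtain a new disk bounded by $K_r$ with $d_r$ punctures.

This operation removes the triple points on $C$. It creates no new ones, since $P_1,\dots,P_{r-1}$ have none. By minimality, $C$ contains no triple point. For $k<r$ with $k\neq j$, every component of $P_j\cap P_k$ is an arc with an endpoint on $T_j$, and this arc misses $C$. So it misses $D'$. The operation therefore lowers the number of circles, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_top} when $G$ has no triangles]
Choose the disks as in Lemma \ref{lem_circles}, and let $c=\sum_id_i$. Each double arc of $\bigcup P_i$ can be smoothed in two ways. Choose the smoothing that does not respect the orientations, and call the resulting embedded surface $B$.

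The oriented smoothing would have boundary $\lambda_i-d_i\mu_i$ on $T_i$. So $\partial B\cap T_i$ is a single curve of slope $\lambda_i+d_i\mu_i$, and $B$ is a spanning surface of $L$. The double arcs cut each $P_i$ into a single disk, and $G$ is connected, so $B$ is connected. We have $\chi(B)=\sum_i(1-d_i)=n-c$. Thus
$$
b_1(F)=n-1,\qquad b_1(B)=c-n+1,\qquad e(F)=c,\qquad e(B)=-c.
$$
Since $G$ is connected, $L$ is non-split. By Corollary \ref{cor_Greene}, it has an alternating diagram with $c$ crossings whose white surface is $F$ and whose black surface is $B$. The linking numbers already require $c$ crossings between distinct components. So there are no self-crossings, and the black Tait graph $\Gamma$ has no loops. Since $\chi(B)=n-c$, the graph $\Gamma$ has $n$ vertices.

The reduced Laplacian of $\Gamma$ is a Goeritz matrix of size $n-1$, and it presents the first homology of the double branched cover of $L$. With $\bZ/2$ coefficients, this homology has rank $n-1$. Hence the matrix vanishes modulo $2$, and any two vertices of $\Gamma$ are joined by an even number of edges.

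Using flypes, we gather the edges that join each pair of vertices into a single twist region. The diagram becomes the standard diagram of $L(G')$ or of its mirror image, for some connected weighted plane graph $G'$. Flypes preserve the signs of the crossings, both with respect to the orientation and with respect to the coloring. So the white surface is still a Seifert surface of $L$. Since the linking numbers are non-negative, that surface is $F(G')$ rather than its mirror image. Hence $L$ is isotopic to $L(G')$, and comparing linking numbers shows that $G'$ is isomorphic to $G$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_alt}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The inequality follows from Proposition \ref{prop_norm} and \eqref{eq_rank}. Every $L(G')$ attains the bound, again by \eqref{eq_rank}.

Conversely, suppose equality holds. By Proposition \ref{prop_norm} and \eqref{eq_model},
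$$
x_L(\one)\le n-2,\qquad x_L(e_i)\le d_i-1.
$$
We also have $\det L=\det L(G)\ne0$. By Lemma \ref{lem_surfaces}, $L$ bounds a connected Seifert surface with $n$ boundary components and Euler characteristic at least $2-n$. This surface has genus zero. The same lemma provides the disks required in Theorem \ref{thm_top}, so $L$ is isotopic to some $L(G')$. When $G$ is 3-connected, the proof of Theorem \ref{thm_top} applies to any chosen embedding, so $L$ is isotopic to $L(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_alt}]
Each of the two sublinks of $L_0$ projects to a union of disjoint simple closed curves. Label each region of the diagram by a pair in $(\bZ/2)^2$, recording how many curves of each family separate it from a fixed region. Each crossing joins a region labelled $(0,0)$ to one labelled $(1,1)$, and a region labelled $(0,1)$ to one labelled $(1,0)$. So both Tait graphs are bipartite, and both checkerboard surfaces $S_0,S_0'$ are orientable.

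Orient these surfaces, and let $o,o'\in\{\pm1\}^n$ be the orientations that they induce on $L_0$. Since the diagram is connected and alternating,
$$
b_1(S_0)+b_1(S_0')=c,\qquad |e(S_0)-e(S_0')|=2c.
$$
By Proposition \ref{prop_norm} we have $x_L=x_{L_0}$. Lemma \ref{lem_surfaces} then gives connected Seifert surfaces $S,S'$ of $L$, for the orientations $o$ and $o'$, such that
$$
b_1(S)\le b_1(S_0),\qquad b_1(S')\le b_1(S_0').
$$
A Seifert surface for the orientation $o$ has $e=\sum_{i\ne j}o_io_j\lk(K_i,K_j)$, which depends only on the linking numbers. Hence
$$
|e(S)-e(S')|=2c\ge2\big(b_1(S)+b_1(S')\big),
$$
and the result follows from Corollary \ref{cor_Greene}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under the first assumption, $\rank_{\bZ/2}\Kh(L;\bZ/2)=2\det L=2^n\tau(G)$, so Theorem \ref{thm_main} applies.

Under the second assumption, $x_L=x_{L(G)}$ by Theorem \ref{thm_OS}. In the proof of Lemma \ref{lem_surfaces}, the hypothesis $\det L\neq0$ was used only to show that $L$ is non-split and that the Seifert surface is connected. For the class $\one$, both facts follow instead from the connectedness of $G$. Indeed, if the boundary of a component of the Seifert surface is $\bigcup_{i\in S}K_i$, then $\sum_{i\in S}\ell_{ij}=0$ for every $j\notin S$, so $S$ contains every vertex. Hence \eqref{eq_model} gives the hypotheses of Theorem \ref{thm_top}, and $L$ is isotopic to $L(G)$.
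\end{proof}

\end{document}
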